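\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Fq}{\mathbb F_q}
\newcommand{\Ga}{\mathbb G_a}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cO}{\mathcal O}
\newcommand{\fl}{\mathfrak l}
\newcommand{\be}{\mathbf e}
\newcommand{\an}{\mathrm{an}}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\ent}{\mathrm{ent}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Lie}{Lie}
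\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Lattice quotients of abelian Anderson modules]{Lattice quotients of abelian Anderson modules and Tate--Drinfeld uniformization in higher dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a complete non-archimedean field over a Drinfeld coefficient ring $A$. We prove that the analytic quotient of an abelian Anderson $A$-module over $K$ by a discrete lattice is again an abelian Anderson module over $K$. This extends the Tate--Drinfeld construction from dimension one to all dimensions. The proof determines the essential image of the functor from abelian modules to analytic motives, in terms of the slopes of a $\sigma$-bundle. At a finite place we deduce that every abelian module is, in an analytically unique way, a lattice quotient of a module that has no further lattice covering. Over a local field the lattice can be read off from the Tate module. An example of dimension three shows that, unlike in dimension one, a drop of rank under stable reduction need not come from a lattice.
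\end{abstract}

\maketitle

\section{Introduction}

\subsection{Review of the work of Drinfeld, Anderson and Gardeyn}
Let $A$ be the ring of functions regular away from one closed point on a smooth projective geometrically connected curve over $\Fq$. Let $K$ be a field that is complete for a nontrivial non-archimedean absolute value, with a ring homomorphism $\gamma:A\to K$. We say that $K$ is \emph{at a finite place} if $\gamma(A)\subset\cO_K$. For discretely valued $K$ at a finite place, Drinfeld \cite[Proposition 7.2]{Dri} proves an analogue of Tate's uniformization of elliptic curves. It has two halves.
\begin{enumerate}
\item[(D1)] The analytic quotient of a Drinfeld module $E$ with good reduction by a lattice $\Lambda$ is a Drinfeld module of rank $\rk E+\rk\Lambda$.
\item[(D2)] Every Drinfeld module $F$ with stable reduction is such a quotient, for an $E$ that has the same reduction as $F$.
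\end{enumerate}
This theorem is the basic tool for studying degenerations of Drinfeld modules. Fukaya, Kato and Sharifi \cite[\S4]{FKS} extend it to more general bases and to iterated quotients, always for modules of dimension one.

Anderson \cite{And} introduces abelian modules of any dimension, which play the role of abelian varieties, and studies their uniformization by the Lie algebra at the infinite place (see also \cite{BH}). At finite places the closest work is that of Gardeyn. He shows that, after a finite extension, the analytic motive of an abelian module has a filtration whose graded pieces have good reduction \cite{GarS}. He also relates morphisms of analytic motives to entire homomorphisms between given $t$-modules \cite{GarA}. Taelman \cite{Tae} attaches a motive to a pair $(E,\Lambda)$, but for $\Lambda\neq0$ it is not the motive of an abelian module. As far as we know, it has remained open whether $E/\Lambda$ is algebraic when $\dim E>1$.

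Drinfeld's proof of (D1) uses the fact that an entire function with finitely many zeros is a polynomial. Nothing like this holds for entire additive maps of $\Ga^d$ when $d>1$, as the automorphisms $(x,y)\mapsto(x,y+u(x))$ show. So one has to find coordinates on $E/\Lambda$ in which $A$ acts by polynomials. We make the following definition.

\begin{defn}\label{def:lattice}
Let $E$ and $F$ be abelian $A$-modules over $K$.
\begin{enumerate}
\item A \emph{lattice} in $E$ is a finitely generated projective $A$-submodule $\Lambda\subset E(K^\sep)$ that is Galois stable and has finite intersection with every bounded set.
\item A \emph{lattice covering} is a surjective \'etale $A$-linear homomorphism $E^\an\to F^\an$ whose kernel is a lattice $\Lambda$. We then call $F$ a \emph{quotient of $E$ by $\Lambda$}.
\end{enumerate}
\end{defn}

The main result of this paper is the following.

\begin{thm}[Theorem~\ref{thm:quotient}]\label{intro:quotient}
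For every abelian $A$-module $E$ over $K$ and every lattice $\Lambda$ in $E$, there is an abelian $A$-module $F$ over $K$ that is a quotient of $E$ by $\Lambda$. It satisfies
$$
\dim F=\dim E,\qquad \rk F=\rk E+\rk\Lambda .
$$
If the underlying group of $E$ is $\Ga^d$ over $K$, so is that of $F$.
\end{thm}

There is no assumption on the reduction or the purity of $E$, and none on $\gamma$. The field $K$ need not be perfect or discretely valued, and it is not extended.

\subsection{Analytic motives and the essential image of the analytification functor}
Choose a separating element $t\in A$. The motive $M(E)$ of an abelian module is a free $K[t]$-module with a Frobenius operator $\tau$. Extending scalars to the ring $\cH$ of entire functions of $t$ gives an \emph{analytic motive} $M(E)_\cH$. Restricting an analytic motive $N$ to a small punctured disc around $t=\infty$ gives a \emph{$\sigma$-bundle} $N_\cR$ in the sense of Hartl and Pink \cite{HP}. This is the equal characteristic counterpart of a vector bundle on the Fargues--Fontaine curve, and we call its slopes \emph{weights}. A \emph{model} of $N_\cR$ is a meromorphic structure at $t=\infty$ that is stable under $\tau$.

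\begin{thm}[Theorem~\ref{thm:image}]\label{intro:image}\
\begin{enumerate}
\item The contravariant functor $E\mapsto M(E)_\cH$ is fully faithful on the category of abelian modules with analytic homomorphisms.
\item An analytic motive $N$ lies in the essential image if and only if all weights of $N_\cR$ are positive.
\item The abelian modules with analytic motive $N$ are classified by the positive $A$-stable models of $N_\cR$. At most one of them is pure.
\end{enumerate}
\end{thm}

To prove Theorem~\ref{intro:quotient} we apply this to Taelman's motive of $(E,\Lambda)$. The given model of this motive is not positive. The main point is that the discreteness of $\Lambda$ nevertheless forces all weights of the $\sigma$-bundle to be positive (Proposition~\ref{prop:key}). We can then change the model without changing the analytic motive.

\begin{rem}\
\begin{enumerate}
\item The use of $\sigma$-bundles to pass between analytic and algebraic data goes back to Pink and to Hartl--Pink, in their work on Hodge structures at the infinite place \cite{HP,HJ}. It is parallel to Fargues' classification of Breuil--Kisin--Fargues modules by modifications of vector bundles \cite[Lecture 14]{SW}.
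\item Part (1) of Theorem~\ref{intro:image} and the uniqueness in the pure case overlap with \cite{GarA}. We prove them in the generality that we need.
\item Modules that are not pure cannot be avoided, and the algebraic structure on $E/\Lambda$ is not unique in general. See Example~\ref{ex:nonunique}.
\end{enumerate}
\end{rem}

\subsection{Uniformization at finite places}
Call an abelian module \emph{primitive} if, over a completed algebraic closure of $K$, it is not a quotient of an abelian module by a nonzero lattice. At a discretely valued finite place, modules with good reduction are primitive (Remark~\ref{rem:good}). The next result replaces (D2).

\begin{thm}[Theorems~\ref{thm:unif} and~\ref{thm:galois}]\label{intro:unif}
Assume that $K$ is at a finite place.
\begin{enumerate}
\item The functor $(E,\Lambda)\mapsto E/\Lambda$ is an equivalence from the category of primitive abelian modules with a lattice to the category of all abelian modules. On both sides the morphisms are analytic.
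\item Suppose that $K$ is a local field and $\fl\subset A$ is a maximal ideal other than the residual characteristic. If $F$ corresponds to $(E,\Lambda)$, then $V_\fl(F)/V_\fl(E)$ is the largest quotient of $V_\fl(F)$ on which the Galois action is finite. It is the $\fl$-adic vector space spanned by $\Lambda$.
\end{enumerate}
\end{thm}

Together with Gardeyn's criterion for good reduction, this determines which modules over a local field are potentially lattice quotients of modules with good reduction (Corollary~\ref{cor:good}). The literal analogue of (D2) is false.

\begin{prop}[Proposition~\ref{prop:counter}]
There is a primitive abelian $\Fq[t]$-module of dimension $3$ and rank $4$, with coefficients in $\cO_K$, whose reduction is an abelian module of dimension $3$ and rank $2$.
\end{prop}

\subsection{Structure of the paper}
In \S\ref{sec:bundles} we recall the slope filtration of a $\sigma$-bundle and construct models. In \S\ref{sec:motives} we express the points of an abelian module through its analytic motive and prove Theorem~\ref{intro:image}. In \S\ref{sec:quotients} we construct the quotient by a lattice. The results on finite places are proved in \S\ref{sec:finite}.

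\subsection{Notation and conventions}
We write $C$ for a completed algebraic closure of $K$, and $G_K=\Gal(K^\sep/K)$. We fix a nonconstant $t\in A$ such that the fraction field $Q$ of $A$ is separable over $\Fq(t)$, and put $\theta=\gamma(t)$. The Dedekind domain $A_K=A\otimes_{\Fq}K$ is finite free over $K[t]$. Let $J\subset A_K$ be the ideal generated by all $a\otimes1-1\otimes\gamma(a)$. A subscript denotes extension of scalars.

\subsubsection{\textbf{Rings of series}}
Let $R$ be a commutative Banach $K$-algebra. For $f=\sum_{i\in\Z}a_it^i$ with $a_i\in R$, put
$$
\|f\|_\rho=\sup_i|a_i|\rho^i,\qquad \sigma(f)=\sum_i a_i^qt^i,\qquad [f]_{\geq m}=\sum_{i\geq m}a_it^i,\qquad \res f=a_{-1},
$$
and $\deg f=\sup\{i: a_i\neq0\}$. The norm and the degree of a matrix are the maxima over its entries. Let $\cR_R$ be the ring of series that converge on $\rho\leq|t|<\infty$ for some $\rho$. Let $\cK_R\subset\cR_R$ be the subring of series with $\deg f<\infty$, and $\cH_R\subset\cR_R$ the subring of power series. Then
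\begin{equation}\label{eq:rings}
\cH_R+\cK_R=\cR_R,\qquad \cH_R\cap\cK_R=R[t].
\end{equation}
For a power series $f$ and $\rho\geq1$ we have
\begin{equation}\label{eq:norm}
\|\sigma(f)\|_\rho\leq\|\sigma(f)\|_{\rho^q}\leq\|f\|_\rho^q .
\end{equation}
We omit the subscript when $R=K$. The ring $\cK$ is a subfield of $K((1/t))$. The ring $\cH$ is a B\'ezout domain with units $K^\times$ \cite{Laz}, and $\cH/b\cH=K[t]/(b)$ for $0\neq b\in K[t]$.

\subsubsection{\textbf{$\tau$-modules and their cohomology}}
A \emph{$\tau$-module} over a ring $S$ of series is a finite free $S$-module $X$ with a $\sigma$-semilinear map $\tau$. Its linearization is $\tau_X:\sigma^*X\to X$. We write a basis as a column $\be$ and define the matrix $\Phi$ by $\tau\be=\Phi\be$, so that $\tau$ acts on coordinate rows by $v\mapsto\sigma(v)\Phi$. For a square matrix $\Psi$ put
$$
\Psi_n=\Psi\,\sigma(\Psi)\cdots\sigma^{n-1}(\Psi).
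$$
If $\Psi=\Phi^{-1}$, then $\be=\Psi_n\tau^n\be$. An \emph{$A$-action} on $X$ is an action by endomorphisms that extends the action of $\Fq[t]$.

Let $B$ be an $S$-module with a semilinear map $\sigma$. We define $H^0(X,B)$ and $H^1(X,B)$ as the kernel and cokernel of
$$
\partial:\Hom_S(X,B)\longrightarrow\{\sigma\text{-semilinear maps }X\to B\},\qquad \partial h=h\circ\tau-\sigma\circ h .
$$
In a basis, $\partial$ is the map $h\mapsto\Phi h-\sigma(h)$ on columns. A short exact sequence in either variable gives a long exact sequence. The groups do not change if we extend the scalars of $X$ to a larger ring of series acting on $B$.

\subsubsection{\textbf{Motives and abelian modules}}
A \emph{motive} (resp.\ an \emph{analytic motive}) is a $\tau$-module $X$ over $K[t]$ (resp.\ over $\cH$) with an $A$-action, such that a power of $J$ kills $\coker\tau_X$. Then $\det\Phi$ is a constant times a power of $t-\theta$. A motive is torsion free, hence projective, over $A_K$, so it is an effective $A$-motive in the usual sense.

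An \emph{abelian $A$-module} over $K$ is an affine group scheme $E$ with an action of $A$, subject to three conditions. It becomes isomorphic to $\Ga^d$ as an $\Fq$-module scheme over a finite extension of $K$. A power of $J$ kills $\Lie E$. The $A_K$-module $M(E)=\Hom_{\Fq}(E,\Ga)$ is finitely generated and projective. The rank of this module is $\rk E$. We call $E$ \emph{split} if $E\cong\Ga^d$ over $K$, that is, if $M(E)$ is free over the skew polynomial ring $K\{\tau\}$.

By \cite[Theorem 1 and Lemma 1.4.5]{And} and \cite[Theorem 3.5]{HarI}, the functor $E\mapsto M(E)$ is an anti-equivalence from abelian modules to the motives that are finitely generated over $K\{\tau\}$. One has
$$
E(R)=\Hom_{K\{\tau\}}(M(E),R),\qquad \Lie E=\Hom_K(\coker\tau_{M(E)},K).
$$

\subsubsection{\textbf{Conventions for analytic groups}}
Analytic spaces are taken in the sense of Berkovich. An \emph{analytic homomorphism} $E\to F$ is an $A$-linear homomorphism $E^\an\to F^\an$. It is \'etale if and only if it is bijective on Lie algebras. Morphisms descend along \'etale surjections \cite[\S4.1]{Ber}. So if $F$ is a quotient of $E$ by $\Lambda$, every analytic homomorphism from $E$ that kills $\Lambda$ factors uniquely through $F$. In particular $F$ is unique up to a unique analytic isomorphism.

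\section{\texorpdfstring{$\sigma$}{sigma}-bundles and their models}\label{sec:bundles}

In this section we compare Frobenius equations over $\cR$ and over $\cK$. We then use the slope filtration to find models of $\sigma$-bundles.

\subsection{Frobenius equations at infinity}

\begin{lem}\label{lem:contract}
Let $R$ be a Banach $K$-algebra and $\Psi\in M_r(\cK)$. The operator $1-\Psi\sigma$ on $(\cR_R/\cK_R)^r$ is surjective. It is injective if $\deg\Psi_s\leq0$ for some $s\geq1$.
\end{lem}

\begin{proof}
Choose $\rho>1$ such that $\Psi$ converges for $|t|\geq\rho$. Any class is represented by some $f\in\cH_R^r$, and after dropping finitely many terms we have $\|\Psi\|_\rho\|f\|_\rho^{q-1}<1$. By \eqref{eq:norm} the additive operator $Tg=[\Psi\sigma(g)]_{\geq0}$ satisfies $\|Tg\|_\rho\leq\|\Psi\|_\rho\|g\|_\rho^q$. Hence $g=\sum_{n\geq0}T^nf$ converges on $|t|\leq\rho$, and $g=f+Tg$. If $g$ converges on $|t|\leq\rho'$ with $\rho'\geq\rho$, then $\sigma(g)$ and $Tg$ converge on $|t|\leq\rho'^q$, and so does $g$. Thus $g$ is entire, and $g-\Psi\sigma(g)\equiv f$ modulo $\cK_R^r$.

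Now assume $\deg\Psi_s\leq0$, and let $g\in\cH_R^r$ represent an element of the kernel. Then $g\equiv\Psi_s\sigma^s(g)$, so for all large $m$ we have
$$
[g]_{\geq m}=[\Psi_s\sigma^s(g)]_{\geq m}=\big[\Psi_s\sigma^s([g]_{\geq m})\big]_{\geq m}.
$$
Enlarge $\rho$ so that $\Psi_s$ converges for $|t|\geq\rho$. The numbers $\epsilon_m=\|[g]_{\geq m}\|_\rho$ tend to $0$ and satisfy $\epsilon_m\leq\|\Psi_s\|_\rho\,\epsilon_m^{q^s}$. So they vanish for large $m$, and $g$ is a polynomial.
\end{proof}

\begin{defn}\
\begin{enumerate}
\item An \emph{isocrystal} (resp.\ a \emph{$\sigma$-bundle}) is a $\tau$-module over $\cK$ (resp.\ over $\cR$) whose matrix $\Phi$ is invertible. We put $\Psi=\Phi^{-1}$.
\item An isocrystal is \emph{positive} if $\deg\Psi_n\to-\infty$.
\item An isocrystal is \emph{pure of weight $w$} if, in some basis and for some $s\geq1$, one has $\deg\Psi_s\leq-sw$ and $\deg\Psi_s^{-1}\leq sw$.
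\item A \emph{model} of a $\sigma$-bundle $V$ is a $\tau$-stable $\cK$-subspace $D\subset V$ with $D_\cR=V$. It is an isocrystal.
\end{enumerate}
\end{defn}

A change of basis, even over $K((1/t))$, replaces $\Psi_n$ by $U\Psi_n\sigma^n(U)^{-1}$ and changes $\deg\Psi_n$ by a bounded amount. So positivity does not depend on the basis, and it holds as soon as $\deg\Psi_s<0$ for one basis and one $s$. In particular a pure isocrystal of positive weight is positive.

\begin{lem}\label{lem:ext}
An extension of positive isocrystals is positive.
\end{lem}

\begin{proof}
In an adapted basis $\Psi=\left(\begin{smallmatrix}\Psi'&0\\B&\Psi''\end{smallmatrix}\right)$. The lower left block of $\Psi_n$ is $\sum_{i+j=n-1}\Psi''_i\,\sigma^i(B)\,\sigma^{i+1}(\Psi'_j)$, and its degree tends to $-\infty$.
\end{proof}

\begin{lem}\label{lem:pure}
Let $D$ and $D'$ be pure isocrystals of weights $w\geq w'$. Every morphism $D_\cR\to D'_\cR$ maps $D$ into $D'$, and it is zero if $w>w'$.
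\end{lem}

\begin{proof}
Choose bases and a common $s$ as in the definition. The matrix $U$ of the morphism is fixed by $U\mapsto\Psi\sigma(U)\Psi'^{-1}$. The $s$-th iterate of this operator is $U\mapsto\Psi_s\sigma^s(U)(\Psi'_s)^{-1}$, whose coefficients have degree at most $s(w'-w)\leq0$. By Lemma~\ref{lem:contract} the entries of $U$ lie in $\cK$. Then $\deg U\leq\deg U+s(w'-w)$, which gives $U=0$ if $w>w'$.
\end{proof}

\subsection{Slope filtrations and positive models}
The following theorem is the one deep input of our construction.

\begin{thm}[Hartl--Pink, Hartl]\label{thm:slope}
Every $\sigma$-bundle $V$ has a filtration $0=V_0\subset\dots\subset V_l=V$ by $\sigma$-bundles such that each $V_i/V_{i-1}$ is a nonzero $\sigma$-bundle with a pure model of weight $w_i$, and $w_1>\dots>w_l$. If $w_i=u/s$ in lowest terms, then $(V_i/V_{i-1})_{\cR_C}$ is a direct sum of $\sigma$-bundles with a basis $v,\tau v,\dots,\tau^{s-1}v$ such that $\tau^sv=t^uv$.
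\end{thm}

\begin{proof}
This is \cite[Theorem 1.7.7]{HarP}, which rests on the classification over $C$ in \cite[Theorem 11.1]{HP}. There the variable is $z=1/t$, and the $w_i$ are called slopes, up to a choice of sign. For the element $\zeta$ of \cite{HarP} one takes any element of $K$ with $0<|\zeta|<1$.
\end{proof}

By Lemma~\ref{lem:pure} and d\'evissage, the filtration and the pure models of its graded pieces are unique, and every endomorphism of $V$ preserves them. We call the $w_i$ the \emph{weights} of $V$. The next statement is an $A$-linear analogue of the existence of good models for $\varphi$-modules over the Robba ring, proved by Liu \cite{Liu}.

\begin{prop}\label{prop:model}
For a $\sigma$-bundle $V$ with an $A$-action, the following are equivalent.
\begin{enumerate}
\item $H^0(V,\cR_C)=0$.
\item All weights of $V$ are positive.
\item $V$ has a positive $A$-stable model.
\end{enumerate}
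\end{prop}

\begin{proof}
(3)$\Rightarrow$(1). In a basis of the model, an element of $H^0(V,\cR_C)$ is a column $h=\Psi\sigma(h)$. Its entries lie in $\cK_C$ by Lemma~\ref{lem:contract}. Then $\deg h\leq\deg\Psi_n+\deg h$ for all $n$, so $h=0$.

(1)$\Rightarrow$(2). Suppose $w_l=u/s\leq0$. The equation $\sigma^s(f)=t^uf$ has a nonzero solution in $\cR_C$. Indeed, take $f=1$ if $u=0$, and $f=\sum_{i\in\Z}a^{q^{si}}t^{-ui}$ with $0<|a|<1$ if $u<0$. By Theorem~\ref{thm:slope} this gives a nonzero element of $H^0(V/V_{l-1},\cR_C)\subset H^0(V,\cR_C)$.

(2)$\Rightarrow$(3). We use induction on $l$. The pure model $D'$ of $V'=V_1$ is positive and $A$-stable. By induction $V''=V/V'$ has a positive $A$-stable model $D''$. Since $t$ is separating, $A\otimes_{\Fq[t]}\cK$ is a product of fields. So the inclusion $D''\subset V''$ lifts to an $A\otimes_{\Fq[t]}\cK$-linear map $D''\to V$. Let $j:V''\to V$ be its $\cR$-linear extension.

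For a linear map $g:V''\to V$ put $g^\tau=\tau_V\circ\sigma^*g\circ\tau_{V''}^{-1}$. Let $P$ be the $\cK$-vector space of $\cK$-linear maps $D''\to D'$ that commute with $A$. It is stable under the semilinear operator $g\mapsto g^\tau$, and $j^\tau-j\in P_\cR$. By Lemma~\ref{lem:contract} there is $g\in P_\cR$ with $g-g^\tau\equiv j^\tau-j$ modulo $P$. After replacing $j$ by $j+g$ we have $j^\tau-j\in P$. Then $D'\oplus j(D'')$ is stable under $\tau$ and $A$. It is a model of $V$, and it is positive by Lemma~\ref{lem:ext}.
\end{proof}

\section{Analytic motives and the analytification functor}\label{sec:motives}

\subsection{Motives and models}
If $M$ is a motive then $M_\cK$ is an isocrystal, and if $N$ is an analytic motive then $N_\cR$ is a $\sigma$-bundle. Following Anderson, we call an abelian module $E$ \emph{pure} if $M(E)_\cK$ is pure. The next lemma is known (cf.\ \cite{TaeT}). We give a proof that works over any $K$.

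\begin{lem}\label{lem:fg}
A motive $M$ is finitely generated over $K\{\tau\}$ if and only if $M_\cK$ is positive.
\end{lem}

\begin{proof}
Suppose $\deg\Psi_s<0$ in a basis $\be=(e_j)$ of $M$. Note that $\Psi_s^{-1}$ is a polynomial matrix. For a polynomial row $v$ put $v'=[v\Psi_s]_{\geq0}$. Then $\deg v'<\deg v$ and
$$
v\be=v'\tau^s\be+v''\be,\qquad\text{where } v''=(v\Psi_s-v')\Psi_s^{-1}.
$$
The row $v''$ is polynomial of degree less than $\deg\Psi_s^{-1}$. The element $v'\tau^s\be$ is a $K$-linear combination of the $\tau^s(t^ie_j)$ with $i<\deg v$. By induction on $\deg v$, the $t^ie_j$ with $i<\deg\Psi_s^{-1}$ generate $M$ over $K\{\tau\}$.

Conversely, take a finite set that generates $M$ over both $K\{\tau\}$ and $K[t]$. Let $W\subset M\otimes_{K[t]}K((1/t))$ be its span over $K[[1/t]]$. Write $\tau W$ for the span of $\tau(W)$, and put $W_n=\sum_{i\leq n}\tau^iW$. There is $k\geq1$ with $tW\subset W_k$, and then $tW_k\subset W_{2k}$. For $n\geq k$ we have $W_n=W+\tau W_{n-1}$ and $W\subset t^{-1}W_n$. So $W_n=\tau W_{n-1}$ by Nakayama's lemma. Hence $tW_k\subset\tau^kW_k$, which says that $\deg\Psi_k<0$ in a basis of $W_k$.
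\end{proof}

\begin{lem}\label{lem:glue}
Let $N$ be an analytic motive. The maps $M\mapsto M_\cK$ and $D\mapsto N\cap D$ are inverse bijections between the motives $M\subset N$ with $M_\cH=N$ and the $A$-stable models $D$ of $N_\cR$.
\end{lem}

\begin{proof}
By \eqref{eq:rings}, $M=M_\cH\cap M_\cK$ for every finite free $K[t]$-module $M$. Let $D$ be given. Bases of $N$ and $D$ differ by a matrix that is analytic and invertible on $\rho\leq|t|<\infty$, for some $\rho\in|K^\times|$. Use it to glue the trivial bundle on the affine line to the trivial bundle on the disc $\rho\leq|t|\leq\infty$. By rigid analytic GAGA the resulting vector bundle on $\mathbb P^1_K$ is algebraic. Its algebraic sections over $\mathbb A^1_K$ form a free $K[t]$-module $M$ with $M_\cH=N$ and $M_\cK=D$. So $M=N\cap D$, and this is stable under $\tau$ and $A$. Finally $\coker\tau_M$ has finite length, so it equals $(\coker\tau_M)_\cH=\coker\tau_N$. Hence $M$ is a motive.
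\end{proof}

\subsection{Points of an abelian module}
Let $E$ be an abelian module with motive $M$, and let $R$ be a Banach $K$-algebra. We regard $x\in E(R)$ as a map $M\to R$ and put
$$
\xi_x:M\to R((1/t))/R[t],\qquad \xi_x(m)=\sum_{n\geq0}x(t^nm)\,t^{-n-1}.
$$
The identification $E(R)=H^1(M,R[t])$ below is the Weil--Barsotti formula in the form used by Taelman \cite{Tae}. What matters for us is that $R[t]$ can be replaced by $\cH_R$.

\begin{prop}\label{prop:points}
We have $H^0(M,\cH_R)=0$. There are isomorphisms
$$
E(R)\xrightarrow{\ \xi\ }H^0\big(M,R((1/t))/R[t]\big)\longrightarrow H^1(M,R[t])\longrightarrow H^1(M_\cH,\cH_R),
$$
natural in $E$ and $R$, where the second is the connecting map.
\end{prop}

\begin{proof}
The formula for $\xi_x$ identifies $\Hom_K(M,R)$ with $\Hom_{K[t]}(M,R((1/t))/R[t])$, the inverse being composition with $\res$. The map $x$ commutes with $\tau$ if and only if $\xi_x$ does. This gives the first isomorphism.

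By Lemma~\ref{lem:fg}, $\deg\Psi_n\to-\infty$. So $1-\Psi\sigma$ is bijective on columns over $R((1/t))$, with inverse $\sum_n\Psi_n\sigma^n$. Thus $H^i(M,R((1/t)))=0$ for $i=0,1$. This gives the second isomorphism, and also $H^0(M,R[t])=0$.

Finally $\cH_R/R[t]=\cR_R/\cK_R$ by \eqref{eq:rings}. So $H^i(M,\cH_R/R[t])=0$ for $i=0,1$ by Lemma~\ref{lem:contract}, and the remaining assertions follow.
\end{proof}

Let $F$ be a second abelian module and $u:M(F)_\cH\to M(E)_\cH$ a morphism of analytic motives. By the proposition, $u$ induces $A$-linear maps $E(R)\to F(R)$ that are natural in $R$. Letting $R$ run over affinoid algebras, we obtain an analytic homomorphism
$$
u^*:E\to F.
$$
This construction is compatible with composition and with extension of $K$. If $u$ comes from an algebraic homomorphism, then $u^*$ is that homomorphism.

\begin{lem}\label{lem:finite}
Suppose that $x\in E(R)$ vanishes on $bM$ for some nonzero $b\in K[t]$. Extend $x$ to $M_\cH$ through $M_\cH/bM_\cH=M/bM$. Then $u^*(x)=x\circ u$. In particular $\Lie(u^*)$ is dual to the map $\coker\tau_{M(F)}\to\coker\tau_{M(E)}$ induced by $u$.
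\end{lem}

\begin{proof}
The map $\xi_x$ takes values in $b^{-1}R[t]/R[t]\subset\cK_R/R[t]=\cR_R/\cH_R$. So it defines an element of $H^0(M_\cH,\cR_R/\cH_R)$. Its image under the connecting map is the class of $x$ in $H^1(M_\cH,\cH_R)$. The connecting map is natural in the analytic motive, so $\xi_{u^*(x)}=\xi_x\circ u$. Now apply $\res$. For the last assertion take $R=K[\epsilon]/(\epsilon^2)$.
\end{proof}

\subsection{The essential image}
Suppose $E=\Ga^d$ is split, with coordinates $X_1,\dots,X_d$. Let $M^\ent\supset M$ be the space of $\Fq$-linear entire functions $\mu=\sum a_{ij}\tau^iX_j$ on $E$. It is a Fr\'echet space for the norms $|\mu|_c=\max|a_{ij}|c^{q^i}$. The operators $\tau$ and $a\in A$ act continuously on it, and $M$ is dense.

\begin{thm}\label{thm:image}\
\begin{enumerate}
\item The map $u\mapsto u^*$ is a bijection from the morphisms $M(F)_\cH\to M(E)_\cH$ to the analytic homomorphisms $E\to F$.
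\item An analytic motive $N$ is isomorphic to $M(F)_\cH$ for some abelian module $F$ over $K$ if and only if $H^0(N,\cR_C)=0$. This holds if and only if all weights of $N_\cR$ are positive.
\item Let $N\neq0$ be as in (2). Isomorphism classes of pairs $(F,\ M(F)_\cH\cong N)$ correspond bijectively to the positive $A$-stable models of $N_\cR$. There is a pair with $F$ pure if and only if $N_\cR$ has a single weight, and this pair is then unique.
\end{enumerate}
\end{thm}

\begin{proof}
The bijection in (3) follows from Lemmas~\ref{lem:fg} and~\ref{lem:glue}. Proposition~\ref{prop:model} then gives (2). The rest of (3) follows from Theorem~\ref{thm:slope} and Lemma~\ref{lem:pure}. It remains to prove (1). Put $M=M(E)$.

\emph{Injectivity.} The finite group scheme $E[t^n]$ has coordinate ring
$$
R_n=\Sym(M/t^nM)/(m^q-\tau m).
$$
The monomials with exponents less than $q$ in a basis of $M/t^nM$ form a basis of $R_n$. So the tautological point $x_n\in E(R_n)$ embeds $M/t^nM$ in $R_n$. If $u^*=0$, then $x_n\circ u=0$ by Lemma~\ref{lem:finite}. Hence $u\equiv0$ modulo $t^n$ for all $n$, and $u=0$.

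\emph{Surjectivity for split $E$.} Use a basis of $M$ to define norms $\|\cdot\|_\rho$ on $M_\cH$ for $\rho\geq1$. By \eqref{eq:norm}, $\|\tau m\|_\rho\leq\|\Phi\|_\rho\|m\|_\rho^q$. So for each $\rho$ there is a constant $c$ with $\|\tau^iX_j\|_\rho\leq c^{q^i}$ for all $i$ and $j$. Therefore the identity of $M$ extends to a continuous $K$-linear map $\iota:M^\ent\to M_\cH$. By density $\iota$ commutes with $\tau$ and $A$.

Given an analytic homomorphism $f:E\to F$, define $u$ by $u(m)=\iota(m\circ f)$ for $m\in M(F)$. Let $x$ be the tautological point of $E$ over $K[X_1,\dots,X_d]/(X_1^{q^n},\dots,X_d^{q^n})$. It vanishes on the span of $\tau^nM$, which is a $K[t]$-submodule of finite codimension. So Lemma~\ref{lem:finite} applies to $x$. By continuity $x(\iota\mu)=\mu(x)$ for all $\mu\in M^\ent$. Hence $u^*(x)=x\circ u=f(x)$. As $n$ is arbitrary, $u^*$ and $f$ have the same Taylor expansion, and $u^*=f$.

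\emph{Surjectivity in general.} Choose a finite extension $K'$ over which $E$ is split, and a basis $b_1=1,b_2,\dots$ of $K'/K$. Over $K'$ we have $f=u^*$. Write $u=\sum b_iu_i$ with $\cH$-linear maps $u_i$ defined over $K$. The map $x_n\circ u=f(x_n)$ sends $M(F)$ into $R_n\subset R_n\otimes_KK'$. So $x_n\circ u_i=0$ for $i>1$ and all $n$. As before this forces $u_i=0$, and $u$ is defined over $K$.
\end{proof}

\section{Quotients by lattices}\label{sec:quotients}

\subsection{The motive of a lattice}
Call a motive $L$ an \emph{Artin motive} if $L_{K'}$ has a $\tau$-fixed basis for some finite Galois extension $K'/K$.

\begin{lem}\label{lem:cover}
Let $0\to L_\cH\to M(F)_\cH\xrightarrow{u}M(E)_\cH\to0$ be an exact sequence of analytic motives, where $L$ is an Artin motive. Then $u^*:E\to F$ is a lattice covering. The connecting map $H^0(L,\cH_C)\to E(C)$ is an isomorphism onto its kernel.
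\end{lem}

\begin{proof}
Since $\tau_L$ is bijective, $u$ induces an isomorphism on the cokernels of $\tau$. So $u^*$ is \'etale by Lemma~\ref{lem:finite}. Let $C'\supset C$ be a complete algebraically closed field. Proposition~\ref{prop:points} gives an exact sequence
$$
0\to H^0(L,\cH_{C'})\to E(C')\to F(C')\to H^1(L,\cH_{C'})\to0 .
$$
The map $1-\sigma$ is surjective on $C'[t]$, and by Lemma~\ref{lem:contract} it is bijective on $\cH_{C'}/C'[t]$. So it is surjective on $\cH_{C'}$, with kernel $\Fq[t]$. Hence the last term vanishes for every $C'$, and $u^*$ is surjective. The first term is finite free over $\Fq[t]$ and equals $H^0(L,\cH_{K'})$. Thus the kernel of $u^*$ is a finitely generated projective $A$-submodule of $E(K')$, and it is Galois stable. It is a closed analytic subspace of dimension zero, so it meets every affinoid domain in a finite set.
\end{proof}

Now let $\Lambda$ be a lattice in $E$, and put $M=M(E)$. We describe the motive that Taelman \cite{Tae} attaches to $\Lambda\to E$ as a space of functions. Choose a finite Galois extension $K'/K$ with $\Lambda\subset E(K')$, and put $\Lambda_\infty=\Lambda\otimes_{\Fq[t]}\Fq((1/t))$. Let $N'$ be the $K'$-vector space of pairs $(m,\varphi)$, where $m\in M_{K'}$ and $\varphi:\Lambda_\infty\to K'$ is an $\Fq$-linear map with open kernel, such that
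$$
\varphi(\lambda)=m(\lambda)\qquad\text{for all }\lambda\in\Lambda .
$$
We let $A$ act by precomposition, and put $\tau(m,\varphi)=(m^q,\varphi^q)$. Let $L'\subset N'$ be the subspace where $m=0$.

Fix a basis $\lambda_1,\dots,\lambda_h$ of $\Lambda$ over $\Fq[t]$. Then $\Lambda_\infty=\Lambda\oplus U$, where $U=\bigoplus_j t^{-1}\Fq[[1/t]]\lambda_j$. The maps $\varphi_j(\sum_i c_i\lambda_i)=\res c_j$ form a $\tau$-fixed basis of $L'$ over $K'[t]$. Each $m\in M_{K'}$ has a unique lift $\widetilde m=(m,\varphi)$ with $\varphi(U)=0$. The section $m\mapsto\widetilde m$ is $K'\{\tau\}$-linear. Evaluating on $\Lambda$ and on $U$, we find
\begin{equation}\label{eq:cocycle}
t\,\widetilde m-\widetilde{tm}=\sum_jm(\lambda_j)\,\varphi_j .
\end{equation}
The group $\Gal(K'/K)$ acts semilinearly on $N'$ and commutes with $A$ and $\tau$. Taking invariants gives an exact sequence of motives over $K$,
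\begin{equation}\label{eq:N}
0\to L\to N(E,\Lambda)\to M(E)\to0,
\end{equation}
in which $L$ is an Artin motive of rank $\rk\Lambda$ over $A_K$. We have not yet used that $\Lambda$ is discrete.

\begin{prop}\label{prop:key}
Let $N=N(E,\Lambda)$. Then $H^0(N,\cR_C)=0$.
\end{prop}

\begin{proof}
We may assume $K=C$. By Lemmas~\ref{lem:contract} and~\ref{lem:fg}, the group $H^0(X,\cR/\cK)$ vanishes for $X=L$ and $X=M$, hence for $X=N$. So any $g\in H^0(N,\cR)$ takes values in $\cK$. Write
$$
g(y)=\sum_{n\in\Z}\ell_n(y)\,t^{-n-1}\qquad(y\in N).
$$
Each $\ell_n:N\to C$ is $C\{\tau\}$-linear, and $\ell_n(ty)=\ell_{n+1}(y)$. Hence $m\mapsto\ell_n(\widetilde m)$ is a point $x_n\in E(C)$, and $\ell_n(\varphi_j)\in\Fq$. Applying $\ell_n$ to \eqref{eq:cocycle} gives
\begin{equation}\label{eq:orbit}
x_{n+1}=t\,x_n+\sum_j\ell_n(\varphi_j)\,\lambda_j .
\end{equation}

Choose finitely many $m_i$ that generate $M$ over both $C[t]$ and $C\{\tau\}$, and put $\|x\|=\max_i|m_i(x)|$ for $x\in E(C)$. This function satisfies the ultrametric inequality. A subset of $E(C)$ is bounded if and only if $\|\cdot\|$ is bounded on it. Since $g(\widetilde m_i)\in\cK$, there is $\rho>1$ such that
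\begin{equation}\label{eq:growth}
x_n=0\quad\text{for }n\ll0,\qquad\qquad \|x_n\|\leq\rho^n\quad\text{for }n\gg0 .
\end{equation}
From the first condition and \eqref{eq:orbit} we get, by induction on $n$,
\begin{equation}\label{eq:xn}
x_n=\sum_j[t^ng(\varphi_j)]_{\geq0}\,\lambda_j\in\Lambda .
\end{equation}

We claim that the sequence $(x_n)$ is bounded. Each $\tau m_i$ is a $C[t]$-linear combination of the chosen generators. So there are constants $c$ and $k$ such that
$$
\|x\|^q\leq c\max_{0\leq i\leq k}\|t^ix\|\qquad\text{for all }x\in E(C).
$$
By \eqref{eq:orbit}, the differences $x_{n+i}-t^ix_n$ with $0\leq i\leq k$ lie in a finite set that does not depend on $n$. Hence there is a constant $b$ with
$$
\|x_n\|^q\leq c\max\big(b,\|x_n\|,\|x_{n+1}\|,\dots,\|x_{n+k}\|\big)\qquad\text{for all }n.
$$
Choose $B>\max(1,b,c^2)$. If $\|x_n\|\geq B$, this inequality gives an index $n'$ with $n<n'\leq n+k$ and $\|x_{n'}\|\geq\|x_n\|^{3/2}$. Repeating the step, we find increasing indices $n_i\leq n+ik$ with $\|x_{n_i}\|\geq B^{(3/2)^i}$. This contradicts \eqref{eq:growth}, and the claim follows.

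Since $\Lambda$ is discrete, the $x_n$ take only finitely many values. If some $g(\varphi_j)$ were nonzero, the degree of $[t^ng(\varphi_j)]_{\geq0}$ would tend to infinity, and \eqref{eq:xn} would give infinitely many values. So $g(\varphi_j)=0$ for all $j$. Then all $x_n$ vanish, that is, $g(\widetilde m)=0$ for all $m$. Hence $g=0$.
\end{proof}

\subsection{Construction of the quotient}
Over an imperfect field we need one more lemma to see that the quotient is split. Its first step is Tits' reduction of additive polynomials (cf.\ \cite[Appendix B]{CGP}).

\begin{lem}\label{lem:free}
Let $E$ be split. Every finitely generated $K\{\tau\}$-submodule of $M^\ent$ is free.
\end{lem}

\begin{proof}
Suppose that such a submodule is not free. Consider all its generating sets $(\mu_i)$ of minimal size, and all relations $\sum_{i\in I}P_i\mu_i=0$ with $I\neq\emptyset$ and $0\neq P_i\in K\{\tau\}$. Let $c_i\tau^{n_i}$ be the leading term of $P_i$. Choose the generators and the relation so that $\sum_{i\in I}(n_i+1)$ is minimal.

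We claim that $\sum_{i\in I} c_ia_i^{q^{n_i}}=0$ has no nonzero solution in $K$. Given one, choose $j$ with $n_j$ maximal among the indices with $a_j\neq0$. Replace $\mu_j$ by $\mu_j'=a_j^{-1}\mu_j$. For $i\neq j$ with $a_i\neq0$, replace $\mu_i$ by $\mu_i-a_i\tau^{n_j-n_i}\mu_j'$. There is at least one such $i$. In the relation between the new generators, the $P_i$ with $i\neq j$ are unchanged, and $P_j$ becomes $\sum_iP_ia_i\tau^{n_j-n_i}$. This has degree less than $n_j$, which contradicts minimality.

Next we show that there is $\delta>0$ with
\begin{equation}\label{eq:aniso}
\Big|\sum_{i\in I} c_ib_i\Big|\geq\delta\max_{i\in I}|b_i|\qquad\text{for all }b_i\in K^{q^{n_i}} .
\end{equation}
Order $I$ so that $n_1\leq n_2\leq\cdots$, and assume that such an inequality holds for the indices $i<j$. The fields $K^{q^{n_i}}$ are complete, so $W=\sum_{i<j}c_iK^{q^{n_i}}$ is closed in $K$. It is a vector space over $K^{q^{n_j}}$, and $c_j\notin W$ by the claim. Thus $|w+c_jb_j|\geq\mathrm{dist}(c_j,W)\,|b_j|$ for $w\in W$, and this distance is positive. So $|b_j|$, and then also $|w|$, is bounded by a constant times $|w+c_jb_j|$. This proves \eqref{eq:aniso} by induction.

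Put $\beta(c)=\max_{i\in I}|\tau^{n_i}\mu_i|_c$. Applying \eqref{eq:aniso} to each coefficient gives $|\sum_i c_i\tau^{n_i}\mu_i|_c\geq\delta\beta(c)$. Since $|\tau\mu|_c=|\mu|_c^q$, the other terms of the relation have norm at most a constant times $\max(1,\beta(c)^{1/q})$. So $\beta(c)$ is bounded as $c\to\infty$. This forces $\mu_i=0$ for $i\in I$, and the generating set was not of minimal size.
\end{proof}

\begin{thm}\label{thm:quotient}
Let $E$ be an abelian module over $K$ and $\Lambda$ a lattice in $E$. There are an abelian module $F$ over $K$ and a lattice covering $E\to F$ with kernel $\Lambda$. For every such covering we have $M(F)_\cH\cong N(E,\Lambda)_\cH$, compatibly with the maps to $M(E)_\cH$. In particular $\dim F=\dim E$ and $\rk F=\rk E+\rk\Lambda$. If $E$ is split, so is $F$.
\end{thm}

\begin{proof}
Let $N=N(E,\Lambda)$. By Proposition~\ref{prop:key} and Theorem~\ref{thm:image}(2), there is an abelian module $F$ over $K$ with $M(F)_\cH\cong N_\cH$. By Lemma~\ref{lem:cover}, the sequence \eqref{eq:N} gives a lattice covering $f:E\to F$. Its kernel is the image of the connecting map
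$$
H^0(L,\cH_C)=H^0(L,C[t])\longrightarrow H^1(M,C[t])=E(C).
$$
We show that this image is $\Lambda$. For $\lambda\in\Lambda$ define
$$
g_\lambda:N\to C((1/t)),\qquad g_\lambda(m,\varphi)=\sum_{n\in\Z}\varphi(t^n\lambda)\,t^{-n-1}.
$$
This map is $K[t]$-linear, and $\partial g_\lambda=0$. Modulo $C[t]$ it sends $(m,\varphi)$ to $\xi_\lambda(m)$, so it maps $L$ into $C[t]$. Over $K'$ we have $g_{\lambda_i}(\varphi_j)=\delta_{ij}$. Hence $\lambda\mapsto g_\lambda|_L$ is an isomorphism $\Lambda\to H^0(L,C[t])$.

Extend $g_\lambda|_L$ to a $K[t]$-linear map $g':N\to C[t]$. The connecting map sends $g_\lambda|_L$ to the class of $\partial g'$. On the other hand, $g_\lambda-g'$ factors through $M$ and lifts $\xi_\lambda$. So the class of the point $\lambda$ is that of $\partial(g_\lambda-g')=-\partial g'$. Thus $g_\lambda|_L$ is sent to $-\lambda$, and $\ker f=\Lambda$.

Any other quotient of $E$ by $\Lambda$ is analytically isomorphic to $F$, compatibly with the coverings. It therefore has the same analytic motive, by Theorem~\ref{thm:image}(1). Finally, if $E$ is split, then $m\mapsto m\circ f$ embeds $M(F)$ in $M^\ent$, because $f$ is surjective. So $M(F)$ is free over $K\{\tau\}$ by Lemma~\ref{lem:free}.
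\end{proof}

\begin{exam}\label{ex:nonunique}
Let $A=\Fq[t]$.
\begin{enumerate}
\item Let $E$ be the product of two copies of the Carlitz module, and let $\Lambda$ be a lattice of rank one in the first factor. Then $E$ is pure. One quotient is the product of a Drinfeld module of rank two and the Carlitz module, so the weights of the $\sigma$-bundle are $1$ and $1/2$. By Theorem~\ref{thm:image}(3), no quotient of $E$ by $\Lambda$ is pure.
\item Let $\theta=0$. For $a\in K$, let $F_a$ be $\Ga^2$ with $t(x,y)=(x^q,\,y^{q^2}+ax^q)$. This is an extension of a Drinfeld module of rank one by one of rank two. If $0<|a|<1$, the function $u(x)=\sum_{i\geq0}a^{q^{2i}}x^{q^i}$ is entire and satisfies $u\tau-\tau^2u=a\tau$. So $(x,y)\mapsto(x,y+u(x))$ is an analytic isomorphism $F_0\to F_a$. For reasons of degree no polynomial satisfies this equation, so the extension is not algebraically split. As there are no nonzero homomorphisms between Drinfeld modules of different ranks, $F_a\not\cong F_0$.
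\end{enumerate}
\end{exam}

\section{Uniformization at finite places}\label{sec:finite}

In this section $K$ is at a finite place, so $|\theta|\leq1$. For an abelian module $F$, let $H(F)$ be the $A$-module of $\tau$-fixed vectors in $M(F)_{\cH_C}$. We use the standard fact that, for a semilinear operator on a vector space, fixed vectors that are independent over the fixed field are linearly independent.

\subsection{Primitive modules}
The analysis of $H(F)$ follows the arguments used at the infinite place in \cite[\S2]{And} and \cite{BH}. At a finite place the fixed vectors span a direct summand, because of the following lemma.

\begin{lem}\label{lem:divisor}
Let $f\neq0$ lie in the fraction field of $\cH_C$. If $f/\sigma(f)$ has no zero or pole other than $\theta$, then $f\in C^\times\cdot\Fq(t)$. In particular the fixed field of $\sigma$ is $\Fq(t)$.
\end{lem}

\begin{proof}
The divisor $Z$ of $f$ is finite on every disc. The divisor of $\sigma(f)$ is the image of $Z$ under $\alpha\mapsto\alpha^q$. These two divisors have the same degree on the closed unit disc, which contains $\theta$, so they are equal. If $\alpha$ lies in the support of $Z$, then so does the bounded set $\{\alpha^{1/q^n}\}_{n\geq0}$. This set is therefore finite, and $\alpha$ is algebraic over $\Fq$. Hence $Z$ is supported in the unit disc, and it is the divisor of an element of $\Fq(t)$. A function without zeros or poles is constant.
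\end{proof}

\begin{lem}\label{lem:fixed}
There are an Artin motive $L$ over $K$ and an injection of analytic motives $L_\cH\to M(F)_\cH$ with free cokernel, such that $H(F)$ is the module of $\tau$-fixed vectors of $L_{\cH_C}$.
\end{lem}

\begin{proof}
Put $N=M(F)_{\cH_C}$. By Lemma~\ref{lem:divisor}, elements of $H(F)$ that are independent over $\Fq[t]$ are independent over $\cH_C$. Let $v_1,\dots,v_h$ be a maximal independent family. Let $f$ generate the ideal of the coordinates of $v_1\wedge\dots\wedge v_h$. This vector is fixed by $\tau$, and $\Phi$ is invertible away from $\theta$. So Lemma~\ref{lem:divisor} applies, and we may take $f\in\Fq[t]$. Choose the family so that $\deg f$ is minimal.

Suppose that $f$ has an irreducible factor $b$. The $v_i$ are linearly dependent at the roots of $b$. So the $\tau$-fixed vectors $t^jv_i\in N/bN$, for $j<\deg b$, are dependent over $C$, hence over $\Fq$. After renumbering and multiplying by a unit modulo $b$, we get $v_1+\sum_{i>1}c_iv_i=bv$ with $c_i\in\Fq[t]$ and $v\in N$. Then $v\in H(F)$. Replacing $v_1$ by $v$ lowers $\deg f$, which is a contradiction.

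So $f$ is a unit, and the $v_i$ span a direct summand of $N$. By maximality this summand contains $H(F)$. Hence the $v_i$ form a basis of $H(F)$ over $\Fq[t]$.

It remains to descend to $K$. Let $v\in H(F)$, and choose $\epsilon>0$ with $\|\Phi\|_1\epsilon^{q-1}<1$. As $K^\sep$ is dense in $C$, there are a finite Galois extension $K'/K$ and $v_0\in M(F)_{K'}$ with $\|v-v_0\|_1\leq\epsilon$. Then $\|\tau^n(v-v_0)\|_1\to0$, so $v=\lim\tau^nv_0$ has coefficients in $K'$. Choose one $K'$ for all the $v_i$, and put
$$
L=(H(F)\otimes_{\Fq}K')^{\Gal(K'/K)}.
$$
The maximal minors of $L_\cH\to M(F)_\cH$ have no common zero. Since $\cH$ is a B\'ezout domain, the map is injective with free cokernel.
\end{proof}

\begin{thm}\label{thm:unif}
An abelian module $E$ is primitive if and only if $H(E)=0$. Every abelian module over $K$ is a quotient of a primitive abelian module over $K$ by a lattice. If $F_i$ is a quotient of a primitive module $E_i$ by $\Lambda_i$ for $i=1,2$, then the analytic homomorphisms $F_1\to F_2$ correspond bijectively to the analytic homomorphisms $E_1\to E_2$ that map $\Lambda_1$ into $\Lambda_2$.
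\end{thm}

\begin{proof}
Given $F$, take $L$ as in Lemma~\ref{lem:fixed} and put $N=M(F)_\cH/L_\cH$. This is an analytic motive, and
$$
H^0(N,\cR_C)\subset H^0(M(F),\cR_C)=0.
$$
By Theorem~\ref{thm:image}(2), $N\cong M(E)_\cH$ for an abelian module $E$ over $K$. By Lemma~\ref{lem:cover} we get a lattice covering $E\to F$ whose kernel has the same rank as $H(F)$. Since $1-\tau$ is surjective on $L_{\cH_C}$, every element of $H(E)$ lifts to $H(F)$. Hence $H(E)=0$.

In particular $F$ is not primitive if $H(F)\neq0$. Conversely, suppose that $F_C$ is a quotient by a nonzero lattice. By Theorem~\ref{thm:quotient} its analytic motive contains a nonzero Artin motive, so $H(F)\neq0$. This proves the first two assertions.

A homomorphism $E_1\to E_2$ that maps $\Lambda_1$ into $\Lambda_2$ descends to the quotients. For the converse, Theorem~\ref{thm:quotient} gives exact sequences
$$
0\to(L_i)_\cH\to M(F_i)_\cH\to M(E_i)_\cH\to0
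$$
with Artin motives $L_i$. Let $u:M(F_2)_\cH\to M(F_1)_\cH$ be a morphism. The induced map $(L_2)_\cH\to M(E_1)_\cH$ vanishes, because over $C$ it sends a basis into $H(E_1)=0$. So $u$ induces a unique morphism $M(E_2)_\cH\to M(E_1)_\cH$. By Theorem~\ref{thm:image}(1), every analytic homomorphism $F_1\to F_2$ therefore has a unique lift $E_1\to E_2$. The lift maps $\Lambda_1$ into $\Lambda_2$.
\end{proof}

\begin{rem}\label{rem:good}
Let $K$ be discretely valued. We say that $E$ has \emph{good reduction} if $M(E)$ has a $\tau$-stable projective model over $A\otimes_{\Fq}\cO_K$ on whose special fibre the linearization of $\tau$ is injective. Such an $E$ is primitive.

Indeed, the model is free over $\cO_K[t]$. In a basis of it $\det\Phi\in\cO_K^\times(t-\theta)^d$, so $\Psi$ has entries in $\cO_K((1/t))$. A nonzero row $v=\sigma(v)\Phi$ over $\cH_C$ satisfies $\|v\|_1=\|v\|_1^q$, so $\|v\|_1=1$. Its reduction is a nonzero polynomial row with $\sigma^n(\bar v)=\bar v\,\overline\Psi_n$. This is impossible, since $\deg\Psi_n\to-\infty$. Thus the pairs in Drinfeld's theorem are among those of Theorem~\ref{thm:unif}.
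\end{rem}

\subsection{The lattice and the Tate module}
Let $K$ be a local field. Let $\fl$ be a maximal ideal of $A$ different from $\{a:|\gamma(a)|<1\}$. We write $Q_\fl$ for the completion of $Q$ at $\fl$, and $V_\fl$ for the rational Tate module.

\begin{thm}\label{thm:galois}
Let $F$ be a quotient of $E$ by $\Lambda$. There is an exact sequence of representations of $G_K$,
$$
0\to V_\fl(E)\to V_\fl(F)\to\Lambda\otimes_AQ_\fl\to0 .
$$
If $E$ is primitive, the last term is the largest quotient of $V_\fl(F)$ on which $G_K$ acts through a finite group.
\end{thm}

\begin{proof}
The $A$-module $E(C)$ is divisible and $\Lambda$ is torsion free. So the snake lemma, applied to $0\to\Lambda\to E(C)\to F(C)\to0$, gives the sequence. The action on its last term is finite. It remains to show that $H(E)\neq0$ if $V_\fl(E)$ has a nonzero quotient with finite action. After a finite separable extension we may assume that the action on this quotient is trivial.

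Primitivity does not depend on the choice of $t$. So we may choose $t\in\fl\setminus\fl^2$ with $|\theta|=1$; such an element is separating. The $\Fq[[t]]$-dual of the $t$-adic Tate module of $E$ is the module of $\tau$-fixed vectors in $M(E)\otimes_{K[t]}K^\sep[[t]]$ \cite[\S1.8]{And}. Our assumption therefore gives a nonzero row
$$
v=\sum_{i\geq0}v_it^i\in K[[t]]^r,\qquad v=\sigma(v)\Phi .
$$
Since $|\theta|=1$, the Taylor coefficients of $\Phi^{-1}$ at $t=0$ are bounded by a constant $c$. The equation $\sigma(v)=v\Phi^{-1}$ gives $\max_{i\leq n}|v_i|^q\leq c\max_{i\leq n}|v_i|$ for all $n$. So the $v_i$ are bounded.

Choose balls $B_0\subset B_1\subset B_2$ around $0$ in $K^r$ as follows. The radius $\epsilon$ of $B_0$ satisfies $\|\Phi\|_1\epsilon^{q-1}<1$, the ball $B_1$ contains all $v_i$, and $\tau(B_1[t])\subset B_2[t]$. Then $\tau$ is a strict contraction of $B_0[[t]]$, so $v\notin B_0[[t]]$. As $K$ is locally compact,
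$$
1-\tau:(B_1/B_0)[t]\longrightarrow(B_2/B_0)[t]
$$
is a linear map between finite free $\Fq[t]$-modules. Its extension to $\Fq[[t]]$ kills the nonzero class of $v$. So the map itself is not injective. Hence there is $w\in B_1[t]\setminus B_0[t]$ such that $y=\tau w-w$ lies in $B_0[t]$.

Since $y$ and $\Phi$ are polynomial, we have $\|\Phi\|_\rho\|y\|_\rho^{q-1}<1$ for some $\rho>1$. So $w'=w+\sum_{n\geq0}\tau^ny$ converges on $|t|\leq\rho$. It is nonzero and satisfies $w'=\sigma(w')\Phi$. This equation shows that $w'$ converges on $|t|\leq\rho^{q^n}$ for every $n$. Thus $0\neq w'\in H(E)$.
\end{proof}

\begin{cor}\label{cor:good}
For an abelian module $F$ over the local field $K$, the following are equivalent.
\begin{enumerate}
\item Over some finite separable extension, $F$ is a quotient of a module with good reduction by a lattice.
\item Over some finite separable extension, $V_\fl(F)$ has an unramified subrepresentation with trivial action on the quotient.
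\end{enumerate}
\end{cor}

\begin{proof}
By Gardeyn's criterion \cite[Theorem 1.1]{GarG}, an abelian module $E$ has good reduction if and only if $V_\fl(E)$ is unramified. So (1) implies (2) by the exact sequence of Theorem~\ref{thm:galois}. Assume (2), and write $F$ as a quotient of a primitive module $E$. By Theorem~\ref{thm:galois}, applied over the extension in (2), $V_\fl(E)$ lies in the unramified subrepresentation. So $E$ has good reduction over that extension.
\end{proof}

\subsection{Stable reduction without a lattice}
We end by showing that (D2) fails in higher dimension. The device of writing $t=g+g^{-1}$ for an automorphism $g$ is borrowed from the non-uniformizable $t$-module of Anderson and Coleman \cite[\S2.2]{And}.

Let $A=\Fq[t]$, and suppose that $\theta=\zeta+\zeta^{-1}$ with $\zeta\in\cO_K^\times$. Any $\theta\in\cO_K$ has this form after an extension of degree at most two. Let $\pi\in K$ satisfy $0<|\pi|<1$. Define an automorphism of $\Ga^3$ over $\cO_K$ by
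$$
g(x_0,x_1,x_2)=\big(x_1,\ x_2,\ \zeta^3x_0-3\zeta^2x_1+3\zeta x_2-x_1^q-\pi x_2^{q^2}\big).
$$
Let $F$ be $\Ga^3$ with $t$ acting as $g+g^{-1}$.

\begin{prop}\label{prop:counter}
The module $F$ is abelian of rank $4$ over $K$. Its reduction is abelian of rank $2$. Nevertheless $F$ is primitive.
\end{prop}

\begin{proof}
The characteristic polynomial of $\Lie(g)$ is $(X-\zeta)^3$, so $t-\theta$ is nilpotent on $\Lie F$. As a module over $K[g^{\pm1}]\{\tau\}$, the motive $M(F)$ is generated by $m=x_0$, with the single relation
$$
(g-\zeta)^3m+g\,\tau m+\pi g^2\,\tau^2m=0 .
$$
Since $\pi g^2$ is a unit, $M(F)$ is free over $K[g^{\pm1}]$ with basis $m,\tau m$. So it is free of rank $4$ over $K[t]$. In the reduction the last term of the relation disappears, and $m$ alone is a basis. This gives rank $2$.

Let $am+b\,\tau m\in H(F)$. Here $a$ and $b$ lie in $K[g^{\pm1}]\otimes_{K[t]}\cH_C$, so they are Laurent series in $g$ that converge on $0<|g|<\infty$. Comparing coefficients in the basis $m,\tau m$ gives
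$$
a=-\pi^{-1}g^{-2}(g-\zeta)^3\sigma(b),\qquad b=\sigma(a)-\pi^{-1}g^{-1}\sigma(b).
$$
Hence
\begin{equation}\label{eq:three}
b+\pi^{-1}g^{-1}\sigma(b)+\pi^{-q}g^{-2}(g-\zeta^q)^3\sigma^2(b)=0 .
\end{equation}
For a nonzero series $f=\sum f_ig^i$, let $\nu(f)$ be the largest $i$ for which $|f_i|$ is maximal. The function $\nu$ is additive on products and invariant under $\sigma$. A sum of nonzero series with distinct values of $\nu$ is nonzero: among the summands of largest Gauss norm, the top dominant coefficient of the one with largest $\nu$ cannot cancel.

If $b\neq0$, the values of $\nu$ on the three terms of \eqref{eq:three} are $\nu(b)$, $\nu(b)-1$ and $\nu(b)+1$. This is impossible, so $b=0$ and then $a=0$. Thus $H(F)=0$, and $F$ is primitive by Theorem~\ref{thm:unif}.
\end{proof}

\end{document}
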